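\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{problemA}{\textbf{Problem A}}
\newtheorem*{problemB}{\textbf{Problem B}}
\newtheorem*{problemBZ}{\textbf{Problem B in $\mathbb{Z}\{z\}$}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\QQ{\overline{\Q}}
\def\ZZ{\Z\{z\}}
\def\PP{\mathcal{P}}
\def\GG{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}

\begin{document}

\title[MAHLER'S PROBLEMS WITH INTEGRAL COEFFICIENTS]{ON THE ALGEBRAIC VALUES OF TRANSCENDENTAL POWER SERIES: MAHLER'S PROBLEM B FOR INTEGERS AND PROBLEM A FOR ROOTS OF UNITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J81, Secondary 11J85, 30B10}

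\keywords{Mahler's problems, integer coefficients, roots of unity, algebraic independence}

\begin{abstract}
We construct uncountably many transcendental power series $f$ with integer coefficients, convergent in the unit ball, such that $f(z)$ is algebraic if and only if $z$ is algebraic. This solves Mahler's Problem B (1976) with integer instead of rational coefficients. At every transcendental point $\xi$ of the ball, the numbers $\xi,f(\xi),f'(\xi),\ldots$ are even algebraically independent. We obtain the same result for series all of whose coefficients are roots of unity, which answers Mahler's Problem A for cyclotomic integers. Problem A for rational integers remains open. We show that it is equivalent to the Galois invariant form of the problem for algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}

An analytic function is called \textit{transcendental} if it is not algebraic over the field $\C(z)$. The classical examples rarely take algebraic values at algebraic points. By the Hermite--Lindemann theorem, for instance, $(0,1)$ is the only point with algebraic coordinates on the graph of $e^z$.

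It has been known since Weierstrass that general transcendental functions obey no such rule. Let $\QQ\subseteq\C$ be the field of algebraic numbers. In 1895, St\"ackel \cite{St1} produced a transcendental entire function which sends $\QQ$ into itself. In 1902, he found a transcendental function such that, near the origin, both the function and its inverse have this property \cite{St2}.

In 1976, Mahler \cite[Chap.~3]{Mbook} asked how much of this freedom survives under arithmetic restrictions on the Taylor coefficients. Write $B(0,1)$ for the open unit ball of $\C$, and $\ZZ$ for the ring of series in $\Z[[z]]$ which converge there. The first two of his three problems are the following.

\begin{problemA}
Is there a transcendental $f\in\ZZ$, with bounded coefficients, which takes an algebraic value at each algebraic point of $B(0,1)$?
\end{problemA}

\begin{problemB}
Is there a transcendental entire function $f$, with rational coefficients, such that $f(\QQ)\subseteq\QQ$ and $f^{-1}(\QQ)\subseteq\QQ$?
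\end{problemB}

The third one, Problem C, asks whether the set of algebraic points at which $f$ is algebraic can be prescribed. For rational coefficients, Problem C was solved by Marques and Ramirez \cite{MR}, and Problem B by Marques and Moreira \cite{MM1}. The latter result was extended to other countable dense sets in \cite{MM2}, and to derivatives by Alves \cite{Alves}. These constructions use the density of $\Q$ in $\R$ to correct the coefficients by very small amounts.

For integer coefficients, Mahler \cite{M65} had treated Problem C for sets stable under algebraic conjugation inside the ball. Marques and Moreira \cite{MM3} solved it completely in $\ZZ$ (see \cite{LMM} for several variables). These theorems concern the values at a countable set of points which is given in advance. Problem B imposes a condition at every transcendental point, and we know of no earlier answer to its integer form.

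\begin{problemBZ}
Is there a transcendental $f\in\ZZ$ such that, for $z\in B(0,1)$, the number $f(z)$ is algebraic if and only if $z$ is algebraic?
\end{problemBZ}

Our first theorem gives an affirmative answer (take $S=\QQ\cap B(0,1)$). It also determines which sets of algebraic numbers can occur as $f^{-1}(\QQ)$.

\begin{theorem}\label{t1}
Let $(m_n)_{n\geq0}$ be a sequence of positive integers tending to infinity. Let $S\subseteq\QQ\cap B(0,1)$ contain $0$ and be stable under complex conjugation. Assume that $S$ is dense in $B(0,1)$ and that $S\cap\R$ is dense in $(-1,1)$. Then there are uncountably many transcendental functions $f(z)=\sum_{n\geq0}a_nz^n\in\ZZ$, with $|a_n|\leq m_n$ for all $n$, such that
\begin{itemize}
\item[(i)] for every $\alpha\in S$, all the numbers $f(\alpha),f'(\alpha),f''(\alpha),\ldots$ are algebraic;
\item[(ii)] for every $\xi\in B(0,1)\setminus S$, the numbers $f(\xi),f'(\xi),f''(\xi),\ldots$ are algebraically independent over $\Q(\xi)$.
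\end{itemize}
In particular, $f^{-1}(\QQ)=S$.
\end{theorem}

Each hypothesis on $S$ is necessary. Indeed, if $f\in\ZZ$ is not constant, then $f^{-1}(\QQ)$ contains $0$ and is stable under complex conjugation. It has the two density properties by the open mapping theorem and the intermediate value theorem.

We turn to Problem A. Mahler \cite{M65} showed that no strongly lacunary series answers it. The known constructions all relax the boundedness. Francisco and Marques \cite{FM} have integer coefficients which are bounded outside a set of density zero. Marques \cite{Mar} has algebraic coefficients whose nonzero moduli are powers of a given real algebraic number $\lambda>1$, and these moduli are unbounded. Our second theorem keeps the coefficients integral and bounded, together with all their conjugates, but allows them to be irrational.

\begin{theorem}\label{t2}
Let $(m_n)_{n\geq0}$ be a sequence of positive integers tending to infinity, and let $S\subseteq\QQ\cap B(0,1)$ be dense in $B(0,1)$, with $0\in S$. Then there are uncountably many transcendental functions $f(z)=\sum_{n\geq0}a_nz^n$, with
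\[
a_n^{m_n}=1\qquad\text{for all } n\geq0,
\]
which satisfy \textup{(i)} and \textup{(ii)}.
\end{theorem}

For example, the orders of the $a_n$ may be powers of $2$ which grow as slowly as we please. Note that a polynomial whose coefficients are roots of unity has no zero with $|z|\leq1/2$. So $f$ cannot be assembled, as in \cite{M65,Mar}, from blocks which vanish at more and more algebraic points.

Theorem \ref{t2} does not settle Problem A for rational integers. The next result identifies what is missing. For $\sigma\in\Gal(\QQ/\Q)$, put $f^\sigma(z)=\sum_{n\geq0}\sigma(a_n)z^n$.

\begin{theorem}\label{t3}
Let $f(z)=\sum_{n\geq0}a_nz^n$, where the $a_n$ are algebraic integers whose conjugates all have modulus at most $M$, with $M\geq1$. Let $b>2M+1$ be an integer. If $f^\sigma(1/b)$ is algebraic for every $\sigma$, then the $a_n$ generate a number field.

Consequently, Problem A has an affirmative answer if and only if, for some $M$, there is a transcendental series of this kind with $f^\sigma(\QQ\cap B(0,1))\subseteq\QQ$ for every $\sigma$.
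\end{theorem}

Theorems \ref{t1} and \ref{t2} are proved together. We round the coefficients one block at a time, and let the next block absorb the error modulo a polynomial which records the values already fixed. For integers, this is a finite form of a device of Harbater \cite[Lemma~1.5]{H}, which is also used in \cite{MM3}. For roots of unity, it rests on Weyl's estimate for quadratic exponential sums. The rounding is uniform in the position of the points, and this allows us to move preimages to algebraic points and keep them there. The idea of fixing preimages stage by stage appears in \cite{MM1,MM2,Alves}.

\section{Key lemmas}

Fix the sequence $(m_n)$. We consider two cases at once.
\begin{itemize}
\item In the \textit{integer case}, put $\K=\R$ and $A_n=\{a\in\Z:|a|\leq m_n\}$. Replacing $m_n$ by $\min\{m_n,n+1\}$, we assume here that $m_n\leq n+1$.
\item In the \textit{circle case}, put $\K=\C$ and $A_n=\{a\in\C:a^{m_n}=1\}$.
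\end{itemize}
The largest modulus of a coefficient of a polynomial $R$ is denoted by $\|R\|$. For $k\geq1$, let $\PP_k$ be the set of $P\in\K[z]$ with $P(0)=1$ and $\deg P\leq k$ whose complex zeros all lie in the annulus $1/k\leq|z|\leq1$. Clearly $\PP_k\subseteq\PP_{k+1}$.

The first lemma is needed only in the circle case. It says that every long block of the sequence
\[
t_n=e^{\pi i\sqrt2\,n^2}
\]
can absorb a small error without leaving the unit circle.

\begin{lemma}\label{l1}
Let $\K=\C$ and $k\geq1$. For every sufficiently large integer $L$, there is $\eta>0$ with the following property. Given $P\in\PP_k$, an integer $n\geq0$ and $E\in\C[z]$ with $\deg E<L$ and $\|E\|\leq\eta$, there are complex numbers $u_0,\ldots,u_{L-1}$ of modulus $1$ such that $P$ divides
\[
E(z)+z^L\sum_{j=0}^{L-1}(u_j-t_{n+j})z^j.
\]
\end{lemma}

\begin{proof}
We have $t_{n+j}=\lambda\mu^jt_j$, where $\lambda=t_n$ and $\mu=e^{2\pi i\sqrt2\,n}$ have modulus $1$. If $(u_j')$ solves the problem for the index $0$ and the polynomials $P(z/\mu)$ and $\lambda^{-1}\mu^LE(z/\mu)$, then $u_j=\lambda\mu^ju_j'$ solves the given one. So we may assume that $n=0$.

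After multiplying $P$ by a power of $1-z$, we may also assume that it belongs to the compact set
\[
\mathcal K=\Bigl\{\prod_{l=1}^k(1-\beta_lz):1\leq|\beta_l|\leq k\Bigr\}.
\]
Let $\rho_P(F)\in\C^k$ be the coefficient vector of the remainder of a polynomial $F$ modulo $P$. It depends smoothly on the coefficients of $P$ as long as $\deg P=k$.

We claim that, for each $P\in\mathcal K$, the vectors $\rho_P(it_jz^j)$, $j\geq0$, span $\C^k$ over $\R$. Otherwise, there is a nonzero $\C$-linear form $\phi$ on $\C[z]/(P)$ such that $\operatorname{Re}\phi(it_jz^j)=0$ for all $j$. Put $v_j=\phi(z^j)$. Then $t_jv_j$ is real, whence
\begin{equation}\label{e1}
|v_j|^2=t_j^2v_j^2\qquad(j\geq0).
\end{equation}
Now $(v_j)$ is a nonzero linear recurrence sequence. Its characteristic roots are zeros of $P$, and so are nonzero. Keeping only the dominant terms, we get
\[
v_j=\theta^jj^d\bigl(y_j+o(1)\bigr),\qquad y_j=\sum_{l=1}^{q}c_l\omega_l^j,
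\]
where $\theta>0$, $d\geq0$, $q\geq1$, the $c_l$ are nonzero, and the $\omega_l$ are distinct numbers of modulus $1$. By \eqref{e1},
\[
|y_j|^2=e^{2\pi i\sqrt2\,j^2}y_j^2+o(1).
\]
Average this over $0\leq j<J$ and let $J\to\infty$. The left-hand side tends to $\sum_l|c_l|^2>0$. The right-hand side tends to $0$, because Weyl's theorem \cite{W} gives $\sum_{j<J}e^{2\pi i(\sqrt2\,j^2+\gamma j)}=o(J)$ for every real $\gamma$. This contradiction proves the claim.

The condition that the vectors with $j<L$ already span is open in $P$, and it persists when $L$ increases. By compactness, for every large $L$ it holds for all $P\in\mathcal K$. Fix such an $L$, and define $\Phi_P:\R^L\to\C^k$ by
\[
\Phi_P(x_0,\ldots,x_{L-1})=\rho_P\Bigl(z^L\sum_{j=0}^{L-1}t_j(e^{ix_j}-1)z^j\Bigr).
\]
Then $\Phi_P(0)=0$. Since $z^L$ is invertible modulo $P$, the differential of $\Phi_P$ at $0$ is surjective. By the implicit function theorem, with $P$ as a parameter, and by the compactness of $\mathcal K$, one ball centered at $0$ lies in the image of every $\Phi_P$. If $\eta$ is small enough, this ball contains $-\rho_P(E)$ for all $P\in\mathcal K$ and all $E$ as in the statement. It remains to solve $\Phi_P(x)=-\rho_P(E)$ and to put $u_j=t_je^{ix_j}$.
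\end{proof}

The next lemma contains everything that we shall use about the sets $A_n$. It is important that $\epsilon_k$ and $N_k$ do not depend on $P$.

\begin{lemma}\label{l2}
There are numbers $\epsilon_k>0$, integers $N_k\geq0$, and nonempty sets $\GG_{k,N}\subseteq\K[[z]]$, defined for $k\geq1$ and $N\geq N_k$, with the following properties.
\begin{itemize}
\item[(a)] If $\sum b_nz^n\in\GG_{k,N}$, then $b_n\in A_n$ for $n<N$, and $|b_n|\leq n+1$ for all $n$.
\item[(b)] If $k\leq k'$ and $N\geq\max\{N_k,N_{k'}\}$, then $\GG_{k,N}\subseteq\GG_{k',N}$.
\item[(c)] Let $g\in\GG_{k,N}$ and $P\in\PP_k$, and let $R\in\K[z]$ satisfy $\deg R<k$ and $\|R\|\leq\epsilon_k$. Then, for some $N'>N$, there is $h\in\GG_{k,N'}$ with
\[
h-g-z^NR\in z^NP\,\K[z].
\]
Moreover, there are two such $h$ whose coefficients of $z^N$ are different.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with the integer case. Put $M_k=(k+1)^k$, which bounds the sum of the moduli of the coefficients of any $P\in\PP_k$. Take $\epsilon_k=1$, and choose $N_k$ with $m_n\geq2M_k+1$ for all $n\geq N_k$. Let $\GG_{k,N}$ consist of the real polynomials $\sum_{n<N+k}b_nz^n$ such that $b_n\in A_n$ for $n<N$ and $|b_n|\leq M_k$ for $n\geq N$. This set contains $0$, and (a) and (b) are clear.

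For (c), put
\[
h=g+z^N\bigl(R+P\cdot(u_0+u_1z+\cdots+u_{k-1}z^{k-1})\bigr).
\]
As $P(0)=1$, for $j<k$ the coefficient of $z^{N+j}$ in $h$ is $u_j$ plus a real number which does not depend on $u_j,\ldots,u_{k-1}$. Hence we can choose $u_0,\ldots,u_{k-1}\in[-1,1]$, one after another, so that these $k$ coefficients are integers. There are at least two choices for $u_0$. The resulting integers have modulus at most $M_k+1+M_k$, so they lie in the corresponding sets $A_n$. The following $k$ coefficients have modulus at most $M_k$, and all later ones vanish. Thus $h\in\GG_{k,N+k}$.

Now we treat the circle case. Choose $L_1\leq L_2\leq\cdots$ with $L_k\geq k$, and $\eta_k\in(0,1]$, such that Lemma \ref{l1} holds for $k$, $L_k$ and $\eta_k$. Take $\epsilon_k=\eta_k/2$, and choose $N_k$ with $2\pi/m_n\leq\eta_k/2$ for all $n\geq N_k$. Let $\GG_{k,N}$ consist of the series $\sum b_nz^n$ such that
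\[
|b_n|=1\ \text{ for all } n,\qquad b_n\in A_n\ \text{ for } n<N,\qquad b_n=t_n\ \text{ for } n\geq N+L_k.
\]
Again this set is nonempty, and (a) and (b) are clear.

For (c), write $g=\sum b_nz^n$ and $L=L_k$. For $0\leq j<L$, choose $c_j\in A_{N+j}$ with $|c_j-b_{N+j}|\leq2\pi/m_{N+j}$. There are at least two choices for $c_0$. The polynomial
\[
E=\sum_{j=0}^{L-1}(c_j-b_{N+j})z^j-R
\]
satisfies $\deg E<L$ and $\|E\|\leq\eta_k$. Let $u_0,\ldots,u_{L-1}$ be given by Lemma \ref{l1} with $n=N+L$. We obtain $h$ from $g$ by replacing $b_{N+j}$ with $c_j$, and $b_{N+L+j}=t_{N+L+j}$ with $u_j$, for $0\leq j<L$. Then $h\in\GG_{k,N+L}$ and
\[
h-g-z^NR=z^N\Bigl(E+z^L\sum_{j=0}^{L-1}(u_j-t_{N+L+j})z^j\Bigr)\in z^NP\,\C[z].\qedhere
\]
\end{proof}

We now introduce some terminology. A \textit{state} is a quadruple $(g,P,k,N)$ such that $N\geq N_k$, $g\in\GG_{k,N}$, $P\in\PP_k$, and all zeros of $P$ lie in $B(0,1)$. A state $(h,\widetilde P,k',N')$ is a \textit{refinement} of it if
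\[
k'\geq k,\qquad N'\geq N,\qquad P\mid\widetilde P,\qquad h-g\in z^NP\,\K[z].
\]
This relation is transitive. A refinement preserves the coefficients of $1,z,\ldots,z^{N-1}$, and it satisfies
\begin{equation}\label{e2}
h^{(s)}(x)=g^{(s)}(x)\qquad\text{whenever } 0\leq s<\ord_xP.
\end{equation}
Every state has refinements with the same $P$ and with $k$ as large as we wish. To see this, apply Lemma \ref{l2}(c) repeatedly with $R=0$ until $N$ is large enough, and then use (b). We call this \textit{raising $k$}.

For $x\in B(0,1)\setminus\{0\}$, put
\[
p_x(z)=
\begin{cases}
1-z/x, & \text{if } x\in\K,\\
(1-z/x)(1-z/\overline x), & \text{if } x\notin\K.
\end{cases}
\]
Thus $p_x\in\K[z]$. The field $\K(x)$ is $\R$ when $\K=\R$ and $x$ is real, and it is $\C$ otherwise.

The third lemma fixes one more derivative at a given point.

\begin{lemma}\label{l3}
Let $(g,P,k,N)$ be a state, let $x\in B(0,1)\setminus\{0\}$, and put $s=\ord_xP\geq0$. If $T$ is a dense subset of $\K(x)$, then there is a refinement $(h,Pp_x,k',N')$ with $h^{(s)}(x)\in T$.
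\end{lemma}

\begin{proof}
After raising $k$, we may assume that $Pp_x\in\PP_k$. Let $U\in\K[z]$ have degree less than $\deg p_x$ and small coefficients. Lemma \ref{l2}(c), applied to the polynomial $Pp_x$ and to $R=PU$, gives a refinement with
\[
h-g-z^NPU\in z^NPp_x\,\K[z].
\]
Therefore
\[
h^{(s)}(x)=g^{(s)}(x)+x^NP^{(s)}(x)U(x).
\]
Here $x^NP^{(s)}(x)$ is a nonzero element of $\K(x)$, and $U\mapsto U(x)$ is an $\R$-linear bijection onto $\K(x)$. So the possible values of $h^{(s)}(x)$ fill a neighborhood of $g^{(s)}(x)$ in $\K(x)$, and one of them lies in $T$.
\end{proof}

The last lemma moves a solution of a polynomial relation into $S$. From now on, $S$ is as in Theorem \ref{t1} in the integer case, and as in Theorem \ref{t2} in the circle case. For $Q\in\Z[z,w_0,\ldots,w_r]$ and $g$ analytic in $B(0,1)$, write
\[
Q[g](z)=Q\bigl(z,g(z),\ldots,g^{(r)}(z)\bigr),\qquad\partial_rQ=\partial Q/\partial w_r.
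\]

\begin{lemma}\label{l4}
Let $Q\in\Z[z,w_0,\ldots,w_r]$, and let $(g,P,k,N)$ be a state with $k\geq\deg P+2r+2$. Let $D$ be an open subset of the annulus $1/k<|z|<1$. Suppose that some $z_0\in D$ satisfies
\[
Q[g](z_0)=0,\qquad(\partial_rQ)[g](z_0)\neq0,\qquad P(z_0)\neq0.
\]
Then there are $x\in S\cap D$, with $P(x)\neq0$, and a refinement $(h,Pp_x^{r+1},k,N')$ such that $h(x),\ldots,h^{(r)}(x)$ are algebraic and $Q[h](x)=0$.
\end{lemma}

\begin{proof}
Put $\F=\K(z_0)$ and $\mathbf v=(z_0,g(z_0),\ldots,g^{(r)}(z_0))\in\F^{r+2}$. By the implicit function theorem over $\F$, the equation $Q=0$ determines $w_r$, near $\mathbf v$, as a continuous function of the other variables. The set $S\cap\F$ is dense in $B(0,1)\cap\F$, and $\QQ\cap\F$ is dense in $\F$. Hence there are zeros
\[
(x,y_0,\ldots,y_r)\in\F^{r+2}
\]
of $Q$, arbitrarily close to $\mathbf v$, with $x\in S$ and $y_0,\ldots,y_{r-1}\in\QQ$. If such a zero is close enough to $\mathbf v$, then $\partial_rQ$ does not vanish at it, so $y_r$ is algebraic as well. We then also have $x\in D$, $P(x)\neq0$, $\K(x)=\F$ and $Pp_x^{r+1}\in\PP_k$.

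Let $W$ be the space of $U\in\K[z]$ with $\deg U<(r+1)[\F:\K]$. For $x\in\F$ near $z_0$, consider the $\K$-linear map
\[
\Lambda_x:W\to\F^{r+1},\qquad\Lambda_x(U)=\bigl((z^NPU)^{(s)}(x)\bigr)_{0\leq s\leq r}.
\]
An element of its kernel is divisible by $p_x^{r+1}$, and so it is zero. By comparing dimensions, $\Lambda_x$ is bijective. It depends continuously on $x$, also at $x=z_0$. Therefore
\[
U=\Lambda_x^{-1}\Bigl(\bigl(y_s-g^{(s)}(x)\bigr)_{0\leq s\leq r}\Bigr)
\]
tends to $0$ as $(x,y_0,\ldots,y_r)$ tends to $\mathbf v$.

Choose the zero so that $\|PU\|\leq\epsilon_k$. Since $\deg PU<k$, we may apply Lemma \ref{l2}(c) to the polynomial $Pp_x^{r+1}$ and to $R=PU$. This gives a refinement with $h^{(s)}(x)=y_s$ for $0\leq s\leq r$, as required.
\end{proof}

\section{The proof of Theorems \ref{t1} and \ref{t2}}

Call a state $(g,P,k,N)$ \textit{good} if every zero $\alpha$ of $P$ is algebraic, and the numbers $g^{(s)}(\alpha)$, $0\leq s<\ord_\alpha P$, are
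\begin{itemize}
\item algebraic, when $\alpha\in S$;
\item algebraically independent over $\Q$, when $\alpha\notin S$.
\end{itemize}
By \eqref{e2}, a refinement of a good state with the same $P$ is good.

Given a good state and a nonzero $\alpha\in\QQ\cap B(0,1)$, we can replace $P$ by $Pp_\alpha$ and still have a good state. If $\alpha\in S$, apply Lemma \ref{l3} with $T=\QQ\cap\K(\alpha)$. If $\alpha\notin S$, take for $T$ the set of elements of $\K(\alpha)$ which are transcendental over the field generated by the derivatives already fixed at $\alpha$. This set has countable complement, so it is dense. In the integer case, the condition at $\overline\alpha$ follows by conjugation, because the series has real coefficients and $S$ is stable under complex conjugation. We call this operation \textit{adding $\alpha$}. In the same way, Lemma \ref{l4} turns a good state into a good one.

Consider all triples $(\alpha,Q,D)$ of the following kind:
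\begin{itemize}
\item $\alpha$ is a nonzero element of $\QQ\cap B(0,1)$;
\item $Q\in\Z[z,w_0,w_1,\ldots]$ involves at least one variable $w_s$;
\item $D$ is an open ball, with center in $\Q(i)$ and rational radius, whose closure lies in $B(0,1)\setminus\{0\}$.
\end{itemize}
List them in a sequence in which each triple occurs infinitely often. Start with any state having $P=1$, which is good. At the stage belonging to $(\alpha,Q,D)$, let $r$ be the largest index such that $Q$ involves $w_r$, and perform the five steps below. In each step, $(g,P,k,N)$ denotes the current state.

\smallskip
\noindent\textit{Step 1.} Add $\alpha$.

\smallskip
\noindent\textit{Step 2.} Choose a nonzero $\beta\in S$ such that $P(\beta)\neq0$ and $Q(\beta,w_0,\ldots,w_r)$ is not the zero polynomial. Add $\beta$ a total of $r+1$ times, which fixes algebraic values $y_0,\ldots,y_r$ for the derivatives at $\beta$. When $y_s$ is chosen, remove from $T$ the finitely many values which would make $Q(\beta,y_0,\ldots,y_s,w_{s+1},\ldots,w_r)$ the zero polynomial. At the end, $Q[g](\beta)\neq0$.

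\smallskip
\noindent\textit{Step 3.} Add the zeros of $P$ again, as often as needed, until each has multiplicity greater than $r$. This creates no new zero.

\smallskip
\noindent\textit{Step 4.} Raise $k$ so that $k\geq\deg P+2r+2$ and $|z|>1/k$ on $D$. If, after this, some $z_0\in D$ satisfies the hypotheses of Lemma \ref{l4}, apply that lemma. Otherwise do nothing more.

\smallskip
\noindent\textit{Step 5.} Apply Lemma \ref{l2}(c) with $R=0$, and choose either of the two series which it provides.

\smallskip
We obtain a chain of good states, each refining the previous ones, in which $N\to\infty$. Every coefficient is eventually constant along the chain. Let $f(z)=\sum a_nz^n$ be the limit. By Lemma \ref{l2}(a), we have $a_n\in A_n$ for all $n$, the function $f$ is analytic in $B(0,1)$, and the series in the chain converge to $f$ uniformly on compact sets, with all their derivatives. Passing to the limit in \eqref{e2}, we get
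\begin{equation}\label{e3}
f^{(s)}(x)=g^{(s)}(x)\qquad\text{whenever } 0\leq s<\ord_xP,
\end{equation}
for every state $(g,P,k,N)$ of the chain.

Each nonzero algebraic point of the ball is added infinitely often. Since the states are good, \eqref{e3} proves (i) for $\alpha\neq0$, and it proves (ii) for algebraic $\xi$. At the origin, $f^{(s)}(0)=s!\,a_s$ is algebraic, so (i) holds there too.

Now let $\xi\in B(0,1)$ be transcendental, and suppose that (ii) fails at $\xi$. Then $Q[f](\xi)=0$ for some nonzero $Q\in\Z[z,w_0,w_1,\ldots]$. Take such a $Q$ of least total degree. As $\xi$ is transcendental, $Q$ involves some $w_s$. Let $r$ be the largest such index. The polynomial $\partial_rQ$ is nonzero and has smaller total degree, so
\[
(\partial_rQ)[f](\xi)\neq0.
\]
By Step 2 and \eqref{e3}, the function $Q[f]$ is not identically zero, and so its zeros are isolated. Hence one of the listed balls $D$ contains $\xi$ and has the following two properties: $\xi$ is the only zero of $Q[f]$ in $\overline D$, and $(\partial_rQ)[f]$ has no zero in $\overline D$.

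Consider a stage with this $Q$ and this $D$, and let $(g,P,k,N)$ be the state in Step 4 just after $k$ has been raised. If the stage is late enough, then $(\partial_rQ)[g]$ has no zero in $\overline D$, and Hurwitz's theorem gives a point $z_0\in D$ with $Q[g](z_0)=0$. There are two possibilities.
\begin{itemize}
\item If $P(z_0)=0$, then $z_0$ is algebraic, and $\ord_{z_0}P>r$ by Step 3. So \eqref{e3} gives $Q[f](z_0)=0$.
\item If $P(z_0)\neq0$, then Lemma \ref{l4} was applied at this stage. By \eqref{e3}, the point $x\in S\cap D$ which it produced satisfies $Q[f](x)=0$.
\end{itemize}
In both cases, $Q[f]$ has an algebraic zero in $D$. But its only zero there is the transcendental number $\xi$. This contradiction completes the proof of (ii).

Next, we show that $f$ is transcendental. A relation $F(z,f(z))=0$ of given degree is a homogeneous linear system, defined over $\QQ$, for the coefficients of $F$. If it had a nonzero solution over $\C$, it would have one over $\QQ$. Then $f(\xi)$ would be algebraic over $\Q(\xi)$ for every transcendental $\xi\in B(0,1)$, contrary to (ii).

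Finally, fix a rule for all the choices made in Steps 1--4. The two options in Step 5 give different values to a coefficient which is never changed afterwards. So different sequences of options lead to different functions, and we obtain $2^{\aleph_0}$ of them. The integer case is Theorem \ref{t1}, and the circle case is Theorem \ref{t2}.
\qed

\section{The proof of Theorem \ref{t3}}

Put $G=\Gal(\QQ/\Q)$ and $V(\sigma)=f^\sigma(1/b)$. The function $V$ is continuous on $G$ and, by hypothesis, takes only countably many values. Let $K_n=\Q(a_0,\ldots,a_{n-1})$ and $G_n=\Gal(\QQ/K_n)$. For $\sigma\in G$ and $\tau\in G_n$, we have
\begin{equation}\label{e4}
V(\sigma)-V(\sigma\tau)=\sum_{j\geq n}\sigma(a_j-\tau a_j)\,b^{-j},
\end{equation}
and this has modulus at most $4Mb^{-n}$.

Choose $\sigma\in G$ and $\tau\in G_n$ independently, according to the Haar probability measures. Let $\delta_n$ be the probability that $V(\sigma)\neq V(\sigma\tau)$, so that
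\[
\delta_n=\sum_{c\in\QQ}\Pr\bigl(V(\sigma)=c,\ V(\sigma\tau)\neq c\bigr).
\]
The term of index $c$ is at most $\Pr(V=c)$, and these bounds have sum $1$. Since $\sigma\tau$ is Haar distributed in $G$, the same term is also at most $\Pr(0<|V-c|\leq4Mb^{-n})$, which tends to $0$. By dominated convergence, $\delta_n\to0$.

Suppose that $a_n\notin K_n$, and put $\Delta=\sigma(a_n-\tau a_n)$. Then $\Delta\neq0$ with probability at least $1/2$. For a fixed $\tau$ with $\tau a_n\neq a_n$, the number $a_n-\tau a_n$ is a nonzero algebraic integer. Its norm has modulus at least $1$, so the mean of $\log|\Delta|$ over $\sigma$ is nonnegative.

On the other hand, we always have $|\Delta|\leq2M$. When $V(\sigma)=V(\sigma\tau)$, the identity \eqref{e4} gives $|\Delta|\leq2M/(b-1)<1$. Integrating $\log|\Delta|$ over the event $\Delta\neq0$, we obtain
\[
0\leq\Bigl(\frac12-\delta_n\Bigr)\log\frac{2M}{b-1}+\delta_n\log(2M).
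\]
This is false for large $n$. Hence $a_n\in K_n$ for all large $n$, and the coefficients generate a number field $K$.

For the last assertion, a function as in Problem A is equal to all its conjugates, which gives one implication. Conversely, let $f$ be a transcendental series as in the theorem, with $f^\sigma(\QQ\cap B(0,1))\subseteq\QQ$ for every $\sigma$. Let $e_1,\ldots,e_d$ be an integral basis of $K$, and write $f=e_1f_1+\cdots+e_df_d$ with $f_l\in\Z[[z]]$. If $\sigma_1,\ldots,\sigma_d$ are the embeddings of $K$, then the matrix $(\sigma_j(e_l))$ is invertible. So each $f_l$ is a linear combination, with algebraic coefficients, of the series $f^{\sigma_j}$. It follows that each $f_l$ has bounded coefficients and is algebraic at all algebraic points of $B(0,1)$. At least one $f_l$ is transcendental, and it answers Problem A.
\qed

\begin{remark}
Theorems \ref{t1} and \ref{t2} are false for bounded sequences $(m_n)$. In that case the coefficients lie in a finite set, and two different series take different values at every sufficiently small $\alpha\neq0$. Since $S$ contains such an $\alpha$, at most countably many series can satisfy \textup{(i)}.
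\end{remark}

\begin{remark}
In the integer case, the construction may be started from $g=z$, with $k=1$ and $N\geq\max\{N_1,2\}$. Then $f=z+a_2z^2+\cdots$, and the inverse series of $f$ also has integer coefficients. Thus St\"ackel's theorem of 1902 holds with both the function and its inverse in $\Z[[z]]$.
\end{remark}

\begin{remark}
The density of $S$ was used only in Steps 2 and 4. If we keep only Steps 1 and 5, we still get \textup{(i)}, and \textup{(ii)} for algebraic $\xi$. When $S\neq\QQ\cap B(0,1)$, this forces $f$ to be transcendental, since an algebraic function with algebraic Taylor coefficients is algebraic at algebraic points. Together with Theorem \ref{t2}, this solves Problem C for roots of unity: for every $S\subseteq\QQ\cap B(0,1)$ with $0\in S$, there is a transcendental series with $a_n^{m_n}=1$ for all $n$ and $\QQ\cap f^{-1}(\QQ)=S$.
\end{remark}

\end{document}
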